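\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\mcl}{\mathcal}
\newcommand{\frk}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the scaling limits of the Schelling model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Schelling model, each vertex of a lattice repeatedly adopts the type that is most frequent within distance $w$. Holden and Sheffield showed that, as $w\to\infty$, the early dynamics converge to the solution of an integro-differential equation with Gaussian initial data, and that in one dimension with two types the final clusters have a scaling limit. We give short, self-contained proofs of both theorems. The original argument rests on a bound for the occupation density of a Gaussian field that is uniform over Lipschitz perturbations. We replace it by the fact that, during the early phase, the law of the discrete model has a density with respect to its initial law that is bounded in $L^2$, uniformly in $w$. Uniqueness then requires only a second moment estimate for the unperturbed field. One of the hypotheses on the shape of the neighborhood turns out to be unnecessary.
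\end{abstract}

\tableofcontents

\section{Introduction}

Schelling \cite{s69,s71} proposed a simple mechanism by which local preferences lead to segregation. This paper is about the limit in which each individual takes a large number of neighbors into account. Our aim is to give simpler proofs of the two main theorems of Holden and Sheffield \cite{hs} on this limit. Sections~\ref{sec:history} and~\ref{sec:overview} describe earlier work and the argument, and Sections~\ref{sec:model} and~\ref{sec:main} contain the definitions and statements.

\subsection{History}\label{sec:history}

Brandt, Immorlica, Kamath, and Kleinberg \cite{bikk} analyzed a version of the model on a ring, and conjectured that the lengths of the final clusters, divided by the window size $w$, have a limiting law. Holden and Sheffield \cite{hs} proved such a result for the version in which one site is updated at a time. They deduced it from a dynamical scaling limit that holds in any dimension and for any number of types.

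The limiting equation has a discontinuous nonlinearity, and it is ill-posed for some initial data. As explained in \cite{hs}, one has to show that there are few points at which two types are nearly tied. This is done there for all bounded Lipschitz perturbations of the initial Gaussian field simultaneously, by extending a multiscale argument of Bass and Burdzy on Brownian local time \cite{bb01} (see also \cite{bb23}). The discrete model is then compared with the equation over many short time steps. We know of no other proof of either theorem.

\subsection{Overview}\label{sec:overview}

To prove uniqueness it is enough to control the near ties of \emph{one} solution, and we take this solution to be a subsequential limit of the discrete model. The argument has three steps.
\begin{enumerate}
\item In the early phase, the law of the configuration has a density with respect to the uniform measure that is bounded in $L^2$ (Proposition~\ref{prop:density}). This follows from an exponential moment bound for the rate of entering a configuration minus the rate of leaving it. That bound holds because all nodes in a small cube are neighbors of each other, so shuffling their types does not change what any of them prefers.
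\item For the initial Gaussian field, the volume of the set of $\ep$-ties has $L^2$ norm $O(\ep)$ (Lemma~\ref{lem:ties}).
\item By the Cauchy--Schwarz inequality, every subsequential limit has few near ties at later times as well. It therefore solves the equation, and Osgood's argument shows that there is no other solution.
\end{enumerate}

Step 1 is a discrete analog of the density estimates for flows on Wiener space that go back to Cruzeiro \cite{cr}; compare \cite[Theorem 1.2]{af}. The change of measure used in its proof appears in work of Baiesi and Falasco \cite{bf}. Step 2 is the classical second moment computation for occupation densities \cite{gh}. The idea in Step 3, of comparing an arbitrary trajectory with one whose marginal laws are under control, comes from the theory of rough vector fields \cite{cd,cc}.

For the final configuration in one dimension we keep three ideas of \cite{hs}: adding a constant to the initial data and following the growth of the gap between the two solutions, letting an interval of nodes shrink slowly, and using frozen intervals to pass from the circle to the line. We shorten the continuum analysis by showing that the endpoints of frozen intervals move strictly when a constant is added. We also treat the whole late phase of the discrete model with the same martingale estimate as the early phase.

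No result from the papers cited above is used in the proofs. We rely only on textbook tools, such as Hoeffding's inequality, the central limit theorem, Kolmogorov's criterion, and Skorokhod's representation theorem.

\subsection{The Schelling model}\label{sec:model}

Fix integers $N\geq1$, $M\geq2$, and $R\geq3$. Let $\mcl N\subset(-1,1)^N$ be an open set containing $0$ whose boundary has upper Minkowski dimension less than $N$. Thus, with $\lambda$ denoting Lebesgue measure, there are $C>0$ and $\alpha\in(0,1]$ such that
\begin{equation}\label{eq:mink}
\lambda\{x:\operatorname{dist}(x,\partial\mcl N)\leq r\}\leq Cr^\alpha,\qquad 0<r\leq1.
\end{equation}
In \cite{hs} there is a further assumption, on the volume swept out by translates of $\mcl N$. We will not need it.

Let $\mcl S=\R/R\Z$, and for a positive integer $w$ let $\frk S=\Z/Rw\Z$. The neighborhoods of a point $x\in\mcl S^N$ and of a node $i\in\frk S^N$ are
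\[
\mcl N(x)=x+\mcl N,\qquad \frk N(i)=\{j\in\frk S^N: j/w\in\mcl N(i/w)\}.
\]
A configuration $\sigma$ gives each node $i$ a type, or \emph{opinion}, $\sigma_i\in\{1,\dots,M\}$. Let $P_i(\sigma)$ be the set of opinions that occur most often in $\frk N(i)$. The nodes carry independent rate one Poisson clocks. When the clock of $i$ rings, nothing happens if $\sigma_i\in P_i(\sigma)$, and otherwise $\sigma_i$ is replaced by a uniform element of $P_i(\sigma)$. We write $q_i(\sigma,m)$ for the probability that $i$ has opinion $m$ after such an update, and $X(i,t)$ for the opinion of $i$ at time $t$. Unless we say otherwise, the initial opinions are independent and uniform. The model on $\Z$ is defined by the same rules.

\subsection{Main results}\label{sec:main}

Set $n=w^N$. The bias $\mcl Y=(\mcl Y_1,\dots,\mcl Y_M)$ and its normalized version $Y^w$ are given by
\[
\mcl Y_m(i,t)=\sum_{j\in\frk N(i)}\Big(\1_{X(j,t)=m}-\frac1M\Big),\qquad
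Y^w(i/w,t)=n^{-1/2}\,\mcl Y(i,n^{-1/2}t).
\]
We extend $Y^w(\cdot,t)$ to $\mcl S^N$ by multilinear interpolation.

\begin{thm}[{\cite[Theorem 1.1]{hs}}]\label{thm:dyn}
As $w\to\infty$, $Y^w$ converges in law, for the topology of uniform convergence on compact subsets of $\mcl S^N\times\R_+$, to a random continuous function $Y$. The limit is the solution described in Theorem~\ref{thm:ode}.
\end{thm}

Since $Y^w$ makes small jumps in time, we spell out the meaning: the processes can be coupled so that $Y^w\to Y$ in probability, uniformly on compact sets.

For $V=\mcl S$ or $V=\R$, let $\mcl D(V)$ be the space of pairs of closed subsets of $V$, with the topology of Hausdorff convergence on compact sets. Here $A^k\to A$ means that for each compact $K$ and each $\ep>0$, eventually $A^k\cap K$ lies in the $\ep$-neighborhood of $A$, and $A\cap K$ in that of $A^k$. The space $\mcl D(V)$ is compact and metrizable.

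\begin{thm}[{\cite[Theorem 1.2]{hs}}]\label{thm:final}
Let $N=1$, $M=2$, and $\mcl N=(-1,1)$, and run the model on $\frk S$ (with $V=\mcl S$) or on $\Z$ (with $V=\R$). Almost surely every node has a limiting opinion. If
\[
A^w_m=\{i/w:\lim_{t\to\infty}X(i,t)=m\},
\]
then $(A_1^w,A_2^w)$ converges in law in $\mcl D(V)$ to a pair $(A_1,A_2)$. Almost surely $A_1$ and $A_2$ cover $V$, their interiors are disjoint, and each is a union of at most countably many closed intervals of length strictly greater than $1$.
\end{thm}

Some auxiliary results of \cite{hs} are of independent interest, notably the uniform bound on occupation densities and the well-posedness of the equation on $\R$. Our proofs bypass these results and do not recover them.

\subsection{Notation}

\begin{itemize}
\item We write $a\preceq b$, or $b\succeq a$, if $a\leq Cb$ for a constant $C$. Constants may depend on $N,M,R,\mcl N$ and on the data fixed in a given statement, but never on $w$.
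\item We use $|\cdot|$ for the maximum norm of a vector, for the corresponding distance to $0$ in $\mcl S^N$, and for the size of a finite set.
\item $\mcl C_M$ is the space of continuous functions $\mcl S^N\to\R^M$ with the supremum norm.
\end{itemize}

\section{The continuum Schelling model}

Define $F:\R^M\to\R^M$ by $F_m(v)=\1\{v_m>v_{m'}\text{ for all }m'\neq m\}-1/M$. By a \emph{solution} we mean a continuous function $Y:\mcl S^N\times\R_+\to\R^M$ such that
\begin{equation}\label{eq:ode}
Y(x,t)=Y(x,0)+\int_0^t\int_{\mcl N(x)}F(Y(z,s))\,dz\,ds\qquad\text{for all }x,t.
\end{equation}
The initial data will be the continuous centered Gaussian field $B$ with
\begin{equation}\label{eq:cov}
\E[B_m(x)B_{m'}(x')]=\Big(\frac{\1_{m=m'}}M-\frac1{M^2}\Big)\lambda\big(\mcl N(x)\cap\mcl N(x')\big).
\end{equation}
Its existence is part of Lemma~\ref{lem:clt}.

\begin{thm}\label{thm:ode}
Almost surely there is exactly one solution $Y$ with $Y(\cdot,0)=B$. It is a measurable function of $B$.
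\end{thm}

In Sections~\ref{sec:ties} and~\ref{sec:unique} we prove a uniqueness criterion. The proof of Theorem~\ref{thm:ode} is completed in Section~\ref{sec:early}, where the discrete model provides a solution that meets the criterion. Section~\ref{sec:long} is needed only for Theorem~\ref{thm:final}.

\subsection{Near ties of the initial field}\label{sec:ties}

Let $\omega(z)=\lambda(\mcl N(0)\,\triangle\,\mcl N(z))$ for $z\in\mcl S^N$. Then
\begin{equation}\label{eq:omega}
|z|\preceq\omega(z)\preceq|z|^\alpha.
\end{equation}
The upper bound follows from \eqref{eq:mink}. For the lower bound, let $z\neq0$ and $k=\lceil1/|z|\rceil$. Some coordinate of $kz$ lies in $[1,R-1]$ modulo $R$, while no point of $\mcl N(0)$ has a coordinate in this range. The set $\mcl N(kz)$ contains a small cube of fixed size centered at $kz$, and at least half of this cube lies outside $\mcl N(0)$. Since $\omega$ is subadditive, $1\preceq\omega(kz)\leq k\omega(z)$, as required.

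For $v\in\R^M$ let $\gamma(v)=\min_{m\neq m'}|v_m-v_{m'}|$. Let $\rho(\ep)=\ep\log(e+1/\ep)$ and $\rho(0)=0$. This function is continuous and increasing, and $\int_0^1d\ep/\rho(\ep)=\infty$. For $\phi\in\mcl C_M$ define
\[
\Lambda_\ep(\phi)=\lambda\{x:\gamma(\phi(x))<\ep\},\qquad
\Psi(\phi)=\sup_{\ep>0}\frac{\Lambda_\ep(\phi)}{\rho(\ep)}.
\]
Each $\Lambda_\ep$ is lower semicontinuous by Fatou's lemma, and hence so is $\Psi$. By continuity of $\rho$, if $\Psi(\phi)<\infty$ then
\begin{equation}\label{eq:psi}
\lambda\{x:\gamma(\phi(x))\leq\ep\}\leq\Psi(\phi)\rho(\ep)\qquad\text{for all }\ep\geq0.
\end{equation}

\begin{lem}\label{lem:ties}
We have $\E[\Lambda_\ep(B)^2]\preceq\ep^2$ uniformly in $\ep>0$, and $\E[\Psi(B)^2]<\infty$.
\end{lem}

\begin{proof}
Let $G=B_m-B_{m'}$ with $m\neq m'$. The Gaussian variables $G(x)+G(x')$ and $G(x)-G(x')$ are independent. By \eqref{eq:cov}, the first has variance at least $\frac4M\lambda(\mcl N)$ and the second has variance $\frac2M\omega(x-x')$. Thus \eqref{eq:omega} gives
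\[
\P\big[|G(x)|<\ep,\ |G(x')|<\ep\big]\preceq\ep^2|x-x'|^{-1/2}.
\]
Integrating over $x$ and $x'$ shows that $\lambda\{|G|<\ep\}$ has $L^2$ norm $\preceq\ep$. Summing over $m\neq m'$ gives the first claim. The second follows because $\Psi^2\preceq1+\sum_{k\geq1}k^{-2}(2^k\Lambda_{2^{-k}})^2$.
\end{proof}

\subsection{Uniqueness of solutions}\label{sec:unique}

\begin{defn}
A random continuous function $Y:\mcl S^N\times\R_+\to\R^M$ is \emph{regular} if for each $T$ there is a constant $C_T$ such that
\begin{equation}\label{eq:regular}
\E[\Phi(Y(\cdot,t))]\leq C_T\,\E[\Phi(B)^2]^{1/2}
\end{equation}
for all $t\leq T$ and all bounded continuous $\Phi:\mcl C_M\to\R_+$.
\end{defn}

\begin{prop}\label{prop:unique}
If $Y$ is regular, then the following hold almost surely.
\begin{enumerate}
\item[(I)] $\gamma(Y(x,t))>0$ for almost every $(x,t)$.
\item[(II)] If $Y$ is a solution, then no other solution has the same initial data.
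\end{enumerate}
\end{prop}

\begin{proof}
Since $\Psi$ is nonnegative and lower semicontinuous, it is an increasing limit of nonnegative bounded continuous functions. Hence \eqref{eq:regular} holds with $\Phi=\Psi$. By Lemma~\ref{lem:ties} and Fubini's theorem, $\psi(t)=\Psi(Y(\cdot,t))$ is a.s.\ integrable over every bounded interval. We work on this event. Taking $\ep=0$ in \eqref{eq:psi} gives (I).

Suppose that $Y$ and $\wt Y$ are solutions with the same initial data, and let $d(t)=\sup_x|Y(x,t)-\wt Y(x,t)|$. We always have $|F(v)-F(v')|\leq1$, and $F(v)=F(v')$ if $\gamma(v)>2|v-v'|$. So \eqref{eq:ode} and \eqref{eq:psi} give, for any $\delta>0$,
\[
2d(t)\leq g(t):=\delta+2\int_0^t\psi(s)\rho(2d(s))\,ds.
\]
Thus $g'\leq2\psi\rho(g)$ almost everywhere, and
\[
\int_\delta^{g(t)}\frac{d\ep}{\rho(\ep)}\leq2\int_0^t\psi(s)\,ds<\infty.
\]
If $d(t)$ were positive, the left side would tend to infinity as $\delta\to0$.
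\end{proof}

\begin{remark}
The solutions in \cite{hs} are continuously differentiable in $t$. We will not use this property, but it holds a.s.\ for every solution $Y$ started from $B$. To see this, let $G=B_m-B_{m'}$ and $E=\{x:Y_m(x,t)=Y_{m'}(x,t)\}$. If $x$ and $x+z$ are both in $E$, then $|G(x+z)-G(x)|\leq t\omega(z)$ by \eqref{eq:ode}. Fix nonzero $z_k\to0$. Since $\lambda(E\cap(E-z_k))\to\lambda(E)$,
\[
\lambda(E)\leq\liminf_{k\to\infty}\lambda\{x:|G(x+z_k)-G(x)|\leq\omega(z_k)^{3/4}\}.
\]
The right side does not depend on $Y$ or $t$. It vanishes a.s.\ by Fatou's lemma, because the $k$th term has mean $\preceq\omega(z_k)^{1/4}$. So ties form a null set at every time, and the inner integral in \eqref{eq:ode} is continuous in $s$ by dominated convergence.
\end{remark}

\subsection{Long-time behavior in one dimension}\label{sec:long}

In this section $N=1$, $M=2$, and $\mcl N=(-1,1)$, and we regard functions on $\mcl S$ as periodic functions on $\R$. If $Y$ is as in Theorem~\ref{thm:ode}, then $\wh Y=Y_1-Y_2$ starts from $\wh B=B_1-B_2$ and satisfies the equation
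\begin{equation}\label{eq:1d}
H(x,t)=H(x,0)+\int_0^t\int_{x-1}^{x+1}\sign H(z,s)\,dz\,ds.
\end{equation}
By Kolmogorov's criterion $\wh B$ is a.s.\ $1/3$-H\"older. All solutions $H$ of \eqref{eq:1d} considered below are continuous and $R$-periodic and have $1/3$-H\"older initial data, so that for some $C=C(H)$,
\begin{equation}\label{eq:mod}
|H(x,t)-H(x',t)|\leq C|x-x'|^{1/3}+2t|x-x'|.
\end{equation}

We record two basic facts.
\begin{enumerate}
\item[(a)] If $H>H'$ everywhere at time $0$, then $H-H'$ is nondecreasing in $t$.
\item[(b)] If $H(\cdot,t)>0$ on a closed interval of length $1$, then this remains true at all later times. The same goes for $-H$.
\end{enumerate}
In both cases \eqref{eq:1d} shows that the function in question cannot decrease on the relevant set while it is positive there. By compactness, it never reaches $0$.

Let $\Omega_\pm(H)$ be the union of all closed intervals of length $1$ on which $\pm H(\cdot,t)>0$ for some $t$. By (b) and continuity, $\Omega_+$ and $\Omega_-$ are disjoint open sets whose components have length greater than $1$. Moreover, on each compact subset of $\Omega_\pm$ we have $\pm H(\cdot,t)>0$ for all large $t$. We say that $H$ \emph{segregates} if $\overline{\Omega_+}=\R\setminus\Omega_-$ and $\overline{\Omega_-}=\R\setminus\Omega_+$.

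\begin{prop}\label{prop:seg}
Almost surely $\wh Y$ segregates.
\end{prop}

In the next two lemmas, $H$ and $H'$ are solutions of \eqref{eq:1d} such that $H(\cdot,0)-H'(\cdot,0)$ is a positive constant. An interval is \emph{mixed} at time $t$ if it contains a point where $H(\cdot,t)\leq0$ and a point where $H'(\cdot,t)\geq0$. The first lemma is a form of the growth estimate in \cite[Section 2.4]{hs}.

\begin{lem}\label{lem:growth}
Let $J$ be a compact interval or $\R$, and let $h(t)=\min_{x\in J}(H-H')(x,t)$. Suppose that for all large $t$ and all $x\in J$, the set $J\cap[x-1,x+1]$ contains $k$ mixed intervals with disjoint interiors. Then $h(t)\succeq t^k$ for large $t$.
\end{lem}

\begin{proof}
On a mixed interval contained in $J$, the function $H'(\cdot,t)$ takes a value $\geq0$ and a value $\leq-h(t)$. Hence there is an open subinterval, of length $\ell$ say, on which $-h(t)<H'<0$ and at whose endpoints $H'$ equals $0$ and $-h(t)$. On this subinterval $\sign H-\sign H'=2$. By \eqref{eq:mod} we have $h(t)\leq C\ell^{1/3}+2t\ell$, and by (a) we have $h(t)\geq h(0)>0$. Therefore
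\[
2t\ell\geq h(t)-C\big(h(t)/2t\big)^{1/3}\geq h(t)(1-C't^{-1/3}),
\]
where the first inequality is trivial if $\ell>h(t)/2t$. Since $\sign H\geq\sign H'$ everywhere, \eqref{eq:1d} gives, for a large $t_0$ and all $t\geq t_0$,
\[
h(t)\geq g(t):=h(t_0)+\int_{t_0}^t\frac ks(1-C's^{-1/3})h(s)\,ds.
\]
Thus $(\log g)'\geq k/t-kC't^{-4/3}$, and we conclude by integrating.
\end{proof}

\begin{lem}\label{lem:move}
If $a\in\R$ is the right endpoint of a component of $\Omega_+(H')$, then $a\in\Omega_+(H)$.
\end{lem}

\begin{proof}
Let $J=[a-1,a]$. Since $[a-1,a)\subset\Omega_+(H')$, we have $\int_J\sign H'(z,t)\,dz\to1$. By \eqref{eq:1d}, $H'\geq-o(t)$ uniformly on $J$. If $a\notin\Omega_+(H)$, then $J$ is mixed at all large times, so $H-H'\succeq t$ on $J$ by Lemma~\ref{lem:growth} with $k=1$. But then $H(\cdot,t)>0$ on $J$ for large $t$, a contradiction.
\end{proof}

Call a bounded interval $I$ \emph{negative on average} for $H$ if $\frac1t\int_0^t\int_I\sign H(z,s)\,dz\,ds\to-\lambda(I)$ as $t\to\infty$. This property passes to subintervals, to the union of two overlapping intervals, and to smaller solutions.

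\begin{lem}\label{lem:average}
Let $H$ be a solution of \eqref{eq:1d}.
\begin{enumerate}
\item[(I)] If $a\in\R$ is the right endpoint of a component of $\Omega_+(H)$, then $[a,a+1]$ is negative on average.
\item[(II)] If $[a,b]$ is negative on average and $b-a>1$, then $(a,b)\subset\Omega_-(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(I) Since $a\notin\Omega_+$, for each $t$ there is $x_t\in[a-1,a]$ with $H(x_t,t)\leq0$. Since $[a-1,a)\subset\Omega_+$, we have $x_t\to a$. Hence $H(a,t)\leq o(t)$ by \eqref{eq:mod}. The claim follows, because \eqref{eq:1d} gives
\[
\frac{H(a,t)}t=1+\frac1t\int_0^t\int_a^{a+1}\sign H(z,s)\,dz\,ds+o(1).
\]
(II) By \eqref{eq:1d}, $H(x,t)/t\leq2-2\lambda([a,b]\cap[x-1,x+1])+o(1)$ uniformly in $x$. The length appearing here exceeds $1$ for $x\in(a,b)$. So $H(\cdot,t)$ is eventually negative on each compact subinterval of $(a,b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seg}]
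Write $\wh B=\beta+\zeta$, where $\zeta$ is the average of $\wh B$ over $\mcl S$. The covariance of $\wh B(x)$ and $\zeta$ is positive and does not depend on $x$. Hence $\zeta$ is a nondegenerate Gaussian variable independent of $\beta$. After conditioning on $\beta$, it suffices to prove the following deterministic statement. Let $\Gamma\subset\R$, and for $c\in\Gamma$ let $H^c$ be a solution of \eqref{eq:1d} started from $\beta+c$. Then $H^c$ segregates for all but countably many $c\in\Gamma$. We write $\Omega^c_\pm=\Omega_\pm(H^c)$.

First, $\Omega_+^c\cup\Omega_-^c$ is empty for at most one $c$. If it were empty for two values, then for the corresponding pair of solutions every closed interval of length $1$ would be mixed at all times. Lemma~\ref{lem:growth} with $J=\R$ and $k=2$ would give $h(t)\succeq t^2$. This is impossible, since $h(t)\leq h(0)+4t$.

Next, for rational $p$ let $a_p(c)=\inf\{x\geq p:x\notin\Omega_+^c\}$. Discard $c$ if, for some $p$, we have $a_p(c)<\infty$ and $a_p(\wt c)\geq a_p(c)+1$ for all $\wt c>c$ in $\Gamma$. For two values of $c$ discarded because of the same $p$, the numbers $a_p(c)$ differ by at least $1$. So only countably many values are discarded.

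Let $c$ be a remaining value, let $a\in\R$ be the right endpoint of a component of $\Omega^c_+$, and pick a rational $p$ in this component. There is $\wt c>c$ with $\wt a:=a_p(\wt c)<a+1$. By (a) and Lemma~\ref{lem:move}, $[p,a]\subset\Omega_+^{\wt c}$, so $\wt a>a$. By Lemma~\ref{lem:average}(I), $[a,a+1]$ is negative on average for $H^c$. Likewise $[\wt a,\wt a+1]$ is negative on average for $H^{\wt c}$, and hence for $H^c$. The union of these intervals is longer than $1$, so $(a,\wt a+1)\subset\Omega^c_-$ by Lemma~\ref{lem:average}(II).

Now apply the symmetries $x\mapsto-x$ and $H\mapsto-H$. We find that, for all but countably many $c$, every finite endpoint of a component of $\Omega_\pm^c$ is also an endpoint of a component of $\Omega_\mp^c$, and there is at least one component. Since all components are longer than $1$, they alternate in sign and fill $\R$ apart from their endpoints.
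\end{proof}

\section{The discrete Schelling model}

\subsection{The density with respect to the initial law}

We return to general $N$, $M$, and $\mcl N$. Let $\eta_t=X(\cdot,n^{-1/2}t)$ be the configuration on $\frk S^N$ in rescaled time. Let $\pi$ be the uniform measure on configurations, which is the law of $\eta_0$. We write $f_t$ for the density of the law of $\eta_t$ with respect to $\pi$, and $\|\cdot\|_2$ for the norm of $L^2(\pi)$.

\begin{prop}\label{prop:density}
For each $T$ there is a constant $C_T$ such that $\|f_t\|_2\leq C_T$ for all $t\leq T$ and all $w$.
\end{prop}

For $\sigma\neq\sigma'$ let $r(\sigma,\sigma')$ be the rate at which $\eta$ jumps from $\sigma$ to $\sigma'$. Define
\[
r_{\rm in}(\sigma)=\sum_{\sigma'\neq\sigma}r(\sigma',\sigma),\qquad
r_{\rm out}(\sigma)=\sum_{\sigma'\neq\sigma}r(\sigma,\sigma'),\qquad
D=r_{\rm in}-r_{\rm out}.
\]

\begin{lem}\label{lem:inflow}
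There is a constant $C$ such that $\int e^{\theta D}\,d\pi\leq Ce^{C\theta^2}$ for all $\theta\geq0$ and all $w$.
\end{lem}

\begin{proof}
Let $\sigma^{i,m}$ be $\sigma$ with the opinion of $i$ set to $m$. Let $g_i(m)=\1_{m\in P_i(\sigma)}/|P_i(\sigma)|$, so that $\sum_mg_i(m)=1$. Then
\begin{equation}\label{eq:D}
D(\sigma)=n^{-1/2}\sum_i\Big(\sum_{m=1}^Mq_i(\sigma^{i,m},\sigma_i)-1\Big)\leq n^{-1/2}\sum_i\big(Mg_i(\sigma_i)-1\big).
\end{equation}
We check the inequality for each $i$. If $P_i(\sigma)=\{\sigma_i\}$, then $Mg_i(\sigma_i)=M$ and there is nothing to prove. Otherwise some other opinion is at least as frequent as $\sigma_i$ in $\frk N(i)$. Since $i\in\frk N(i)$, it follows that $\sigma_i\notin P_i(\sigma^{i,m})$ for $m\neq\sigma_i$. The sum over $m$ then reduces to $q_i(\sigma,\sigma_i)=\1_{\sigma_i\in P_i(\sigma)}\leq Mg_i(\sigma_i)$.

Since $\mcl N$ contains a neighborhood of $0$, we can partition $\frk S^N$ into a bounded number of boxes $Q$ such that $Q\subset\frk N(i)$ for all $i\in Q$. Fix such a box, and let $K_m$ be the number of its nodes with opinion $m$. The key point is that the functions $g_i$, $i\in Q$, are determined by $K=(K_1,\dots,K_M)$ and the opinions outside $Q$.

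We sample $\sigma$ from $\pi$ as follows. First sample $K$ and the opinions outside $Q$. Independently, sample i.i.d.\ uniform opinions $(\xi_i)_{i\in Q}$, and let $K'$ be their counts. Finally, choose $\sigma|_Q$ uniformly among the configurations with counts $K$ that are closest to $\xi$ in Hamming distance. Given the first step, the law of $\sigma|_Q$ is invariant under permutations of $Q$, so $\sigma$ does have law $\pi$. As $\sigma|_Q$ and $\xi$ differ in at most $\sum_m|K_m-K'_m|$ places,
\[
\sum_{i\in Q}\big(Mg_i(\sigma_i)-1\big)\leq\sum_{i\in Q}\big(Mg_i(\xi_i)-1\big)+M\sum_{m=1}^M|K_m-K_m'|.
\]
Given the first step, the first sum on the right consists of at most $R^Nn$ independent centered terms bounded by $M$. Unconditionally, each $K_m-K'_m$ also has the law of such a sum. By Hoeffding's inequality, any such sum $S$ satisfies $\E[\exp(\theta n^{-1/2}|S|)]\leq2e^{C\theta^2}$. By \eqref{eq:D}, $D$ is at most a sum of boundedly many variables $n^{-1/2}|S|$, so the lemma follows from H\"older's inequality.
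\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Fix $t\in(0,T]$ and let $\P$ be the law of $(\eta_s)_{s\leq t}$. Define a second law $\Q$ on paths by sampling $\eta_t$ from $\pi$ and running backwards in time, jumping from $\sigma$ to $\sigma'$ at rate $r(\sigma',\sigma)$. A path that visits $\sigma^0,\dots,\sigma^k$, with given jump times, has likelihood
\[
\pi(\sigma^0)\exp\Big(-\int_0^tr_{\rm out}(\eta_s)\,ds\Big)\prod_{j=1}^kr(\sigma^{j-1},\sigma^j)
\]
under $\P$. Under $\Q$ the formula is the same, with $r_{\rm in}$ in place of $r_{\rm out}$ and $\pi(\sigma^k)$ in place of $\pi(\sigma^0)$. Since $\pi$ is uniform,
\[
\frac{d\P}{d\Q}=e^U,\qquad U=\int_0^tD(\eta_s)\,ds,
\]
and so $f_t(\eta_t)=\E_\Q[e^U\,|\,\eta_t]$. Using Jensen's inequality twice and then the Cauchy--Schwarz inequality,
\[
\|f_t\|_2^2\leq\E_\Q[e^{2U}]=\E_\P[e^U]\leq\frac1t\int_0^t\E_\P\big[e^{tD(\eta_s)}\big]\,ds\leq\|e^{tD}\|_2\,\sup_{s\leq T}\|f_s\|_2.
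\]
The last supremum is finite because the state space is finite. Hence $\sup_{t\leq T}\|f_t\|_2\leq\sup_{t\leq T}\|e^{tD}\|_2$, and Lemma~\ref{lem:inflow} bounds the right side uniformly in $w$.
\end{proof}

\subsection{The early phase}\label{sec:early}

For $z\in\mcl S^N$ let $[z]=\lfloor wz\rfloor\in\frk S^N$, and let $\mcl N^w(i)=\{z:[z]\in\frk N(i)\}$. By \eqref{eq:mink},
\begin{equation}\label{eq:cells}
\lambda\big(\mcl N^w(i)\,\triangle\,\mcl N(i/w)\big)\preceq w^{-\alpha}.
\end{equation}

\begin{lem}\label{lem:clt}
$Y^w(\cdot,0)$ converges in law in $\mcl C_M$ to a centered Gaussian field $B$ with covariance \eqref{eq:cov}.
\end{lem}

\begin{proof}
For $x=i/w$ let $\chi^w_x$ be the indicator function of $\mcl N^w(i)$, and extend $x\mapsto\chi_x^w$ by multilinear interpolation. Then
\[
Y^w_m(x,0)=n^{-1/2}\sum_j\chi_x^w(j/w)\big(\1_{X(j,0)=m}-1/M\big).
\]
By \eqref{eq:omega} and \eqref{eq:cells}, $\chi_x^w\to\1_{\mcl N(x)}$ in $L^1$. So the finite-dimensional laws converge by Lindeberg's central limit theorem. The same bounds give $\|\chi_x^w-\chi^w_{x'}\|_{L^1}\preceq|x-x'|^\alpha$ for lattice points $x,x'$, and interpolation preserves this estimate. Since $0\leq\chi^w_x\leq1$, Hoeffding's inequality yields $\E|Y^w(x,0)-Y^w(x',0)|^p\preceq|x-x'|^{\alpha p/2}$ for each fixed $p$. Tightness follows from Kolmogorov's criterion.
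\end{proof}

Let $u(j,t)\in[-1,1]^M$ have coordinates $q_j(X(\cdot,t),m)-1/M$, and define an error term $\mcl E$ by
\begin{equation}\label{eq:duhamel}
\mcl Y(i,t)=e^{-t}\mcl Y(i,0)+\int_0^te^{s-t}\sum_{j\in\frk N(i)}u(j,s)\,ds+\mcl E(i,t).
\end{equation}

\begin{lem}\label{lem:mart}
Consider the model on $\frk S^N$ or $\Z$. Uniformly over initial configurations, nodes $i$, and times $t\geq1/n$,
\[
\P\Big[\sup_{s\leq t}|\mcl E(i,s)|>\sqrt{nt}\,\log^2w\Big]\preceq e^{-\frac12\log^2w}.
\]
\end{lem}

\begin{proof}
The process $\mcl Y_m(i,\cdot)$ jumps by $\pm1$ at total rate at most $2^Nn$, and its drift is $\sum_{j\in\frk N(i)}u_m(j,\cdot)-\mcl Y_m(i,\cdot)$. Let $\mcl M$ be the martingale obtained by subtracting from it the initial value and the integrated drift. Then
\[
\mcl E_m(i,t)=\int_0^te^{s-t}\,d\mcl M_s=\mcl M_t-\int_0^te^{s-t}\mcl M_s\,ds,
\]
so $\sup_{s\leq t}|\mcl E_m(i,s)|\leq2\sup_{s\leq t}|\mcl M_s|$. For $|\theta|\leq1$ we have $e^\theta-1-\theta\leq\theta^2$, so $\exp(\theta\mcl M_s-2^Nn\theta^2s)$ is a supermartingale. Apply the maximal inequality with $\theta=\pm(nt)^{-1/2}$.
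\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dyn} and~\ref{thm:ode}]
Let $u^w(z,s)=u([z],n^{-1/2}s)$, and define
\begin{equation}\label{eq:Z}
Z^w(x,t)=Y^w(x,0)+\int_0^t\int_{\mcl N(x)}u^w(z,s)\,dz\,ds.
\end{equation}
Since $|u^w|\leq1$, the integrals are uniformly bounded and equicontinuous on each set $\mcl S^N\times[0,T]$. Together with Lemma~\ref{lem:clt}, this shows that $(Z^w)$ is tight. After rescaling, \eqref{eq:duhamel} reads
\[
Y^w(i/w,t)=e^{-t/\sqrt n}\,Y^w(i/w,0)+\int_0^te^{(s-t)/\sqrt n}\int_{\mcl N^w(i)}u^w(z,s)\,dz\,ds+n^{-1/2}\mcl E(i,n^{-1/2}t).
\]
By Lemma~\ref{lem:mart} and a union bound, with probability tending to $1$ the last term is at most $\sqrt T\,n^{-1/4}\log^2w$ in norm for all $i$ and all $t\leq T$. Using \eqref{eq:cells} at lattice points and equicontinuity between them, we get $Y^w-Z^w\to0$ in probability, uniformly on compact sets.

Let $Y$ be a subsequential limit in law of $Z^w$. Then $Y(\cdot,0)$ has the law of $B$. Since $Y^w(\cdot,t)$ is a function of $\eta_t$, and this function does not depend on $t$, Proposition~\ref{prop:density} and the Cauchy--Schwarz inequality give
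\[
\E[\Phi(Y^w(\cdot,t))]\leq C_T\,\E[\Phi(Y^w(\cdot,0))^2]^{1/2},\qquad t\leq T,
\]
for bounded continuous $\Phi\geq0$. Passing to the limit shows that $Y$ is regular.

By Skorokhod's theorem, after passing to a further subsequence we may couple the models so that $Z^w$ and $Y^w$ converge to $Y$ a.s., uniformly on compact sets. If $\gamma(Y(z,s))>0$, then for large $w$ the vector $Y^w([z]/w,s)$ has its unique largest coordinate in the same place as $Y(z,s)$, and so $u^w(z,s)=F(Y(z,s))$. By Proposition~\ref{prop:unique}(I) this applies to almost every $(z,s)$. Dominated convergence in \eqref{eq:Z} now shows that $Y$ is a solution.

By Proposition~\ref{prop:unique}(II), for almost every value of $B$ there is exactly one solution with that initial value. The conditional law of any subsequential limit, given its initial value, is therefore the point mass at this solution. This proves Theorem~\ref{thm:ode}. It also shows that all subsequential limits have the same law, which proves Theorem~\ref{thm:dyn}.
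\end{proof}

\subsection{Limiting states in one dimension}

Let $N=1$, $M=2$, and $\mcl N=(-1,1)$. Then $n=w$, and $\frk N(i)$ consists of the $2w-1$ nodes within distance $w-1$ of $i$. In particular $\wh{\mcl Y}=\mcl Y_1-\mcl Y_2$ is never zero, and $u_1-u_2=\sign\wh{\mcl Y}$. We regard configurations on $\frk S$ as periodic configurations on $\Z$.

\begin{lem}\label{lem:persist}
Fix $\delta>0$, an interval $[a,b]$ with $b-a>1$, and a compact interval $J\subset(a,b)$. Start the model on $\frk S$ or $\Z$ from a configuration such that $\wh{\mcl Y}(i,0)\geq\delta\sqrt w$ whenever $i/w\in[a,b]$. With probability tending to $1$, uniformly over such configurations, $\wh{\mcl Y}(i,t)>0$ for all $t\geq0$ and all $i$ with $i/w\in J$.
\end{lem}

\begin{proof}
Let $v=w^{0.9}$, $T=\log^2w$, and $I_t=\Z\cap[aw+vt,bw-vt]$. Take $w$ so large that $vT\leq w-1$, $|I_T|\geq w$, and $I_T\supset\Z\cap wJ$. By Lemma~\ref{lem:mart} and a union bound, with probability tending to $1$ every $i\in I_0$ satisfies
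\begin{equation}\label{eq:err}
\sup_{s\leq w^{-0.1}}|\mcl E(i,s)|\leq w^{0.46},\qquad\sup_{s\leq T}|\mcl E(i,s)|\leq w^{0.51},
\end{equation}
and the clock of every $i\in I_0$ rings before time $T$. We work on this event.

Let $\tau$ be the first time at which $\wh{\mcl Y}(i,\tau)<0$ for some $i\in I_\tau$. Suppose that $\tau\leq T$, and fix such an $i$. The set $I_\tau$ contains a run of $w$ consecutive nodes that includes $i$, and this run lies in $\frk N(i)$. For $s<\tau$, the set $I_s$ contains the run together with $d=\lfloor v(\tau-s)\rfloor$ further nodes on each side. Hence $|I_s\cap\frk N(i)|\geq w+d$. Since $\wh{\mcl Y}(\cdot,s)>0$ on $I_s$,
\[
\sum_{j\in\frk N(i)}\sign\wh{\mcl Y}(j,s)\geq2(w+d)-(2w-1)\geq v(\tau-s).
\]
Substituting in \eqref{eq:duhamel} gives
\[
0>\wh{\mcl Y}(i,\tau)\geq e^{-\tau}\delta\sqrt w+v\int_0^\tau se^{-s}\,ds-2|\mcl E(i,\tau)|.
\]
If $\tau\leq w^{-0.1}$, the first term on the right is $\succeq w^{0.5}$. If $\tau>w^{-0.1}$, the second term is $\succeq w^{0.7}$. In either case this contradicts \eqref{eq:err} for large $w$.

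Thus $\tau>T$, and at time $T$ all nodes of $I_T$ have opinion $1$. Each of them has at least $w$ of its $2w-1$ neighbors in $I_T$. So they keep this opinion, and $\wh{\mcl Y}$ stays positive on $I_T$ forever.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:final}]
The existence of limiting opinions is well known \cite{tt}, and we recall the reason. On $\frk S$, each change of opinion lowers the number of pairs of neighbors that disagree, so there are finitely many changes. On $\Z$, there are a.s.\ infinitely many runs of $w$ equal initial opinions on both sides of the origin. These runs never change, and the same count applies between any two of them.

\emph{The circle.} Couple the models so that $Y^w\to Y$ in probability, and let $\Omega_\pm=\Omega_\pm(\wh Y)$. By Proposition~\ref{prop:seg}, the sets $A_1=\overline{\Omega_+}$ and $A_2=\overline{\Omega_-}$ have the properties stated in the theorem.

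Fix a compact interval $J$. If $J\subset\Omega_+$, then there are rationals $a,b,t$ and $\delta>0$ such that $J\subset(a,b)$, $b-a>1$, and $\wh Y(\cdot,t)>\delta$ on $[a,b]$. For each fixed choice of these rationals, Lemma~\ref{lem:persist} and the Markov property at time $w^{-1/2}t$ give
\[
\P\big[\wh Y(\cdot,t)>\delta\text{ on }[a,b],\ J\cap A_2^w\neq\emptyset\big]\to0.
\]
Finitely many choices cover the event $\{J\subset\Omega_+\}$ up to an arbitrarily small probability. Hence $\P[J\subset\Omega_+,\ J\cap A_2^w\neq\emptyset]\to0$, and similarly with the opinions exchanged.

Apply this to the closed arcs of a partition of $\mcl S$ into arcs of small length $\ep$. An arc that is not contained in $\Omega_-$ meets $A_1$, and each point of $A_1$ is within $\ep$ of an arc contained in $\Omega_+$. So, with probability tending to $1$, each of $A_1^w$ and $A_1$ lies within distance $2\ep$ of the other. The same holds for $A_2^w$ and $A_2$. This proves the theorem for $\mcl S$. We denote the periodic extension of the limit to $\R$ by $\mcl A^R$.

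\emph{The line.} Fix $L,\ep>0$. For the model on $\Z$, call $k\in\Z$ \emph{good} if $\wh{\mcl Y}(i,0)\geq\sqrt w$ whenever $i/w\in[4k,4k+2]$. These events are independent. By Donsker's theorem, their common probability is bounded below for large $w$. So there is $K$ such that, for large $w$, with probability at least $1-\ep$ there are good $k_-,k_+\in[-K,K]$ with $4k_-+2<-L$ and $4k_+>L$.

Let $R>8K+6$. Couple the models on $\Z$ and $\frk S$ by giving the nodes of $[-Rw/2,Rw/2)$ the same initial opinions and clocks. Suppose that $k_\pm$ exist, and let $J_\pm=[4k_\pm+\frac14,4k_\pm+\frac74]$. By Lemma~\ref{lem:persist}, outside an event of probability $o(1)$, in both models every node of $wJ_\pm$ has opinion $1$ from its first ring onwards. These nodes then evolve identically in the two models. So do the nodes between $wJ_-$ and $wJ_+$, since they have no neighbors beyond these two intervals. Thus for large $w$ the two final configurations agree on $(-L,L)$ with probability at least $1-2\ep$.

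Since $\mcl D(\R)$ is compact, the final configurations on $\Z$ have subsequential limits in law. Let $\mcl A$ be one of them. Agreement on the open set $(-L,L)$ is a closed condition in $\mcl D(\R)^2$. Hence, for all large $R$, we can couple $\mcl A$ and $\mcl A^R$ so that they agree on $(-L,L)$ with probability at least $1-2\ep$. The law of the restriction of $\mcl A$ to $(-L,L)$ is therefore the total variation limit, as $R\to\infty$, of the corresponding law for $\mcl A^R$. As $L$ is arbitrary, the law of $\mcl A$ does not depend on the subsequence, and $\mcl A$ inherits the stated properties from the $\mcl A^R$.
\end{proof}

\section{Open problems}

Two questions from \cite{hs} are not settled by these arguments. The first is whether Theorem~\ref{thm:final} holds for $M>2$. Section~\ref{sec:long} relies on the comparison principle (a), which is special to two opinions. The second is whether \eqref{eq:ode} is well-posed on $\R^N$ for $N\geq2$. The constant in Proposition~\ref{prop:density} depends on $R$, and a natural first step would be to prove a local version of that proposition which is uniform in $R$.

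\end{document}
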